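\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage,enumerate}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathsf W}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title[Shellability of Bruhat orders]{Shellability of the Bruhat order on abelian ideals,\\ on nilpotent orbits of height two and on sects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply laced simple algebraic group and let $B$ be a Borel subgroup. There are finitely many $B$-orbits in an abelian ideal of the Lie algebra of $B$, in the variety of nilpotent elements of height at most two, and in a sect of a Hermitian symmetric variety. We prove that in all three cases every interval of the closure order is shellable. In particular, every open interval is a sphere or a ball.
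\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an almost simple complex algebraic group with Lie algebra $\g$, and let $B$ be a Borel subgroup. If $B$ has finitely many orbits on a variety, the inclusion of their closures defines a graded poset, called the \emph{Bruhat order}. For a flag variety its intervals are shellable, by a theorem of Bj\"orner and Wachs \cite{BW}. We study whether the same holds for the following varieties:
\begin{enumerate}
\item[(A)] an abelian ideal $\mathfrak a$ of the Lie algebra of $B$;
\item[(N)] the variety $\N_2=\{e\in\g : (\ad e)^3=0\}$ of the nilpotent elements of height at most two;
\item[(S)] a \emph{sect} \cite{BC} of a Hermitian symmetric variety $G/L$, that is, the preimage of a Schubert cell under $G/L\to G/P$. Here $P\supset B$ is a parabolic subgroup with abelian unipotent radical and $L$ is a Levi factor of $P$.
\end{enumerate}

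In each case the orbits correspond to sets of orthogonal roots, and the Bruhat order is obtained by comparing the associated involutions in a finite or affine Weyl group. These results are due to Richardson and Springer \cite{RS}, Panyushev \cite{Pa}, and Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GM,GMMP,GMP}. They do not imply shellability, because an interval of orbits may miss some of the involutions lying between its endpoints.

Our main results are the following.

\begin{thm}[Theorem \ref{thm:AN}]\label{thm:1}
Let $G$ be simply laced. Every interval in the Bruhat order on an abelian ideal, or on $\N_2$, is shellable.
\end{thm}

Shellability was known for the abelian nilradicals formed by rectangular, symmetric and skew-symmetric matrices, by work of Can \cite{Ca}, Can and Twelbeck \cite{CT}, and Can, Cherniavsky and Twelbeck \cite{CCT}. To our knowledge it was open for general abelian ideals. For $\N_2$ it was open already in type $\mathsf A$, where one gets the order on oriented link patterns of Boos and Reineke \cite{BR}.

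\begin{thm}[Theorem \ref{thm:S}]\label{thm:2}
Let $G$ be simply laced. Every interval in the Bruhat order on a sect is shellable.
\end{thm}

In type $\mathsf A$ this is due to Bingham and D\'iaz Morera \cite{BD}. The papers just quoted construct explicit lexicographic labellings, as Incitti \cite{In} did for the involutions of the classical Weyl groups. Our proof treats types $\mathsf A$, $\mathsf D$ and $\mathsf E$ together. It shells the order complex, and we do not claim that an EL-labelling exists.

Write $\s_x$ for the involution associated with the orbit $x$.

\begin{cor}\label{cor:ball}
In the situation of either theorem, let $[z,x]$ be an interval of length $d\geq2$. If every involution between $\s_z$ and $\s_x$ comes from an orbit of the given variety, then the order complex of $(z,x)$ is a $(d-2)$-sphere. Otherwise it is a $(d-2)$-ball. The M\"obius function of $[z,x]$ equals $(-1)^d$ in the first case and $0$ in the second.
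\end{cor}

The proof runs as follows. To a covering relation $y\lessdot x$ we attach a ray in the $(-1)$-eigenspace of $\s_x$. We then sweep these rays by a moving hyperplane, as in the line shellings of Bruggesser and Mani \cite{BM}. The convexity that this requires comes from Dyer's reflection orders \cite{Dy}. It passes to involutions by a parity argument, an elementary form of Hultman's use of Smith theory \cite{Hu}, and from involutions to orbits by means of semi-invariant functions. The sweep gives nothing when all the rays coincide, and we treat those intervals directly. Only this last step uses that $G$ is simply laced. We do not settle the other types, nor the Bruhat order on the whole of $G/L$.

Sections \ref{sec:W} and \ref{sec:I} deal with the Weyl group and with its involutions. In Section \ref{sec:V} we recall the parametrizations and transfer these results to orbits. Section \ref{sec:crit} constructs the shelling, and Section \ref{sec:tied} describes the intervals that it leaves out. The two theorems are proved in Sections \ref{sec:AN} and \ref{sec:S}.

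\subsection{Notation and preliminaries}
Fix a maximal torus $T\subset B$, with root system $\Phi$ and Weyl group $W$. We write $\W$ for $W$ in case (S), and for the affine Weyl group in cases (A) and (N). By a \emph{root} of $\W$ we mean a real root. An affine root $\alpha+n\delta$ has \emph{finite part} $\alpha$ and \emph{level} $n$.

The group $\W$ acts on its real weight space $E$, which contains the simple roots as linearly independent vectors and has a nondegenerate invariant form $(\,,\,)$. In the simply laced case all roots have square length $2$. Fix $\rho\in E$ having positive product with every simple root.

Let $\mathcal M$ be a set of maximal chains of a graded interval $[z,x]$. A linear order on $\mathcal M$ is a \emph{shelling} if every $m\in\mathcal M$ has a subchain $\res(m)$ with the following property: a subchain of $m$ lies in no earlier chain if and only if it contains $\res(m)$. The interval is \emph{shellable} if the set of all its maximal chains has a shelling. A shelling \emph{starts with} a set $A$ of coatoms if the chains through $A$ precede all the others. Notice that an initial segment of a shelling can be replaced by any other shelling of the same set of chains.

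\section{Some remarks on reflection orders}\label{sec:W}

Give the covering relation $s_\beta w\lessdot w$ of $\W$ the \emph{label} $\beta>0$. The \emph{top labels} of an interval $[u,w]$ are the labels joining $w$ to the coatoms. Given $\mu\in E$, call a label $\beta$ \emph{negative}, \emph{null} or \emph{positive} according to the sign of $(\mu,\beta)$.

Order the positive roots by the value of $(\mu,\beta)/(\rho,\beta)$, and break ties lexicographically by the coordinates of $\beta/(\rho,\beta)$. This is a reflection order. By Dyer's theorem (see \cite{Dy} and \cite[\S2.7]{BB}), every interval has a unique maximal chain whose labels increase from the top down, and this chain is lexicographically first. The lexicographic order is therefore a shelling. Recall also that the intervals of $\W$ are Eulerian and that their proper parts are spheres.

\begin{lem}\label{lem:W}
Let $u\leq w$ in $\W$ and let $\mu\in E$.
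\begin{enumerate}[\indent i)]
\item The labels of any maximal chain of $[u,w]$ span the same space as all the labels of $[u,w]$.
\item Let $u\leq w'\leq w$ and suppose that all the labels of $[w',w]$ are null. Then $[u,w]$ has a negative top label if and only if $[u,w']$ has one.
\item The top labels of $[u,w]$ span the same space as all its labels.
\item Suppose that some but not all of the top labels of $[u,w]$ are negative. Then the number of elements of $(u,w)$ lying weakly below a coatom with negative label is odd.
\end{enumerate}
\end{lem}

\begin{proof}
i). If $\alpha\neq\beta$ are positive roots, the image of $1-s_\beta s_\alpha$ is the plane spanned by $\alpha$ and $\beta$. Hence the two chains of an interval of length two span the same plane. By shellability, any two maximal chains of $[u,w]$ are connected by exchanges inside such intervals.

ii). We may assume that $w'\lessdot w$. Suppose that $r\lessdot w'$ has a negative label, with $r\geq u$. Then $w,w',r$ is not the increasing chain of $[r,w]$, so the other top label of $[r,w]$ is negative or null. It cannot be null, because the two top labels span the plane containing all four labels.

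Suppose conversely that $[u,w']$ has no negative top label. Its increasing chain then has null labels down to some element $t$, and positive labels below $t$. By i), all the labels of $[t,w]$ are null. Thus the increasing chains of $[t,w]$ and $[u,t]$ together form the increasing chain of $[u,w]$. Its first label is the smallest top label, and it is not negative.

iii). Suppose that all top labels are null. Applying ii) to $\mu$ and $-\mu$, we see that the same holds in $[u,w']$ for every coatom $w'$. By induction all labels are null.

iv). Let $N$ be the set in question. The chains through the coatoms with negative label form a nonempty proper initial segment of a shelling of a sphere, so the order complex of $N$ is contractible. The set $N\cup\{u\}$ is a lower ideal in an Eulerian poset. Hence the vanishing of the reduced Euler characteristic reads $\sum_{t\in N\cup\{u\}}(-1)^{\ell(t)}=0$, and $|N|+1$ is even.
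\end{proof}

\section{Covering relations among involutions}\label{sec:I}

Let $\I=\{\s\in\W:\s^2=1\}$, with the Bruhat order. Denote by $E_\s$ the $(-1)$-eigenspace of $\s\in\I$. It is spanned by pairwise orthogonal roots, so the form is positive definite on it. By \cite{Hu}, the poset $\I$ is graded by
$$L(\s)=\tfrac12\big(\ell(\s)+\dim E_\s\big),$$
and its open intervals are homology spheres over $\mathbb Z/2$. In particular an interval of length two has exactly two middle elements.

For $\s\leq\tau$ in $\I$, the symbol $[\s,\tau]_\W$ denotes the interval taken in $\W$. If $\beta$ is one of its top labels, then $\beta$ and $-\tau\beta$ are positive roots, and $2(\mu,\beta)=(\mu,\beta-\tau\beta)$ for all $\mu\in E_\tau$.

\begin{prp}\label{prp:I}
Let $\s<\tau$ in $\I$.
\begin{enumerate}[\indent i)]
\item Let $\mu\in E_\tau$ and suppose that $[\s,\tau]_\W$ has a negative top label. Then there is $\s'\geq\s$, covered by $\tau$ in $\I$, such that all the top labels of $[\s',\tau]_\W$ are negative.
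\item Suppose that $\tau$ covers $\s$ in $\I$. Then the vectors $\beta-\tau\beta$, where $\beta$ is a top label of $[\s,\tau]_\W$, are positive multiples of a single vector $c$. Moreover $E_\tau\cap E_\s=E_\tau\cap c^\perp$, and this hyperplane of $E_\tau$ is orthogonal to all the labels of $[\s,\tau]_\W$.
\end{enumerate}
\end{prp}

\begin{proof}
i). Take $\s'\geq\s$ maximal among the involutions lying weakly below a coatom with negative label. Inversion is an automorphism of $[\s',\tau]_\W$. It sends the coatom labelled $\beta$ to the coatom labelled $-\tau\beta$, and $(\mu,-\tau\beta)=(\mu,\beta)$. If some top label were not negative, inversion would act on the set of odd cardinality given by Lemma \ref{lem:W} iv). It would have a fixed point there, against the maximality of $\s'$. So all top labels are negative. By maximality again, no involution lies strictly between $\s'$ and $\tau$.

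ii). By i), the half-space $\{\mu\in E_\tau:(\mu,\beta)<0\}$ is the same for all top labels $\beta$. This gives the first claim. If $\mu\in E_\tau\cap c^\perp$, then $\mu$ is orthogonal to all labels by Lemma \ref{lem:W} iii), whence $\s\mu=-\mu$.

It remains to see that $E_\tau\not\subset E_\s$. Let $p_\s$ be the orthogonal projection onto $E_\s$, so that $2\|p_\s\rho\|^2=(\rho,\rho-\s\rho)$. Since $\s<\tau$, the vector $\s\rho-\tau\rho$ is a nonzero nonnegative combination of simple roots. Thus $\|p_\tau\rho\|>\|p_\s\rho\|$.
\end{proof}

\section{Orbits and their involutions}\label{sec:V}

\subsection{The parametrizations}
Let $\V$ be the poset of $B$-orbits in one of the three varieties. Orbits of a solvable group are affine, so their boundaries have pure codimension one. Hence $\V$ is graded by dimension. Every $x\in\V$ is determined by a set $R_x$ of pairwise orthogonal positive roots of $\W$, as follows.

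In cases (A) and (N), choose root vectors $e_\alpha$ and put $e_S=\sum_{\alpha\in S}e_\alpha$. The orbits correspond bijectively to the strongly orthogonal sets $S\subset\Phi$ such that $e_S$ belongs to the variety, via $S\mapsto Be_S$ (see \cite{Pa,GMP}). For $x=Be_S$ we set $R_x=\{\delta-\alpha:\alpha\in S\}$. The orbits are stable under scalar multiplication. We let $B\times\mathbb C^\times$ act, and we identify its characters with vectors of $E$ so that $e_\alpha$ has weight $\alpha-\delta$.

In case (S), let $\omega$ be the minuscule coweight defining $P$, viewed in $E$. Write the sect as $BvP/L$ and put $\lambda=v\omega$. The sets $R_x$ are exactly the orthogonal subsets of $\{\gamma\in\Phi^+:(\lambda,\gamma)=-1\}$. In the notation of \cite[Corollary 4.8]{GM} we have $R_x=-v(S)$.

Put $\s_x=\prod_{\gamma\in R_x}s_\gamma$ and $E_x=E_{\s_x}=\mathbb RR_x$. We will use three facts.
\begin{enumerate}
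\item[(V1)] $z\leq x$ if and only if $\s_z\leq\s_x$. In particular $x\mapsto\s_x$ is injective.
\item[(V2)] $\dim x-L(\s_x)$ does not depend on $x$.
\item[(V3)] The weights of the semi-invariant functions on the orbit $x$ span $E_x$.
\end{enumerate}

In case (S) these are \cite[Theorem 6.2, formula (1) and Proposition 4.5]{GM}. In cases (A) and (N), properties (V1) and (V2) are the main results of \cite{GMMP} and \cite{GMP} respectively.

For (V3) in these two cases, it suffices to show that a torus $T_1\subset B$ fixing $e_S$ has dimension at most $\dim T-|S|$. After conjugating by $B$, we may assume that $T_1\subset T$ fixes a point of $Be_S$. That point lies in the Levi subalgebra $\g^{T_1}$. By the parametrization for the simple factors of $\g^{T_1}$, it is $B$-conjugate to some $e_{S'}\in\g^{T_1}$. Then $S'=S$ by uniqueness, so the roots of $S$ are trivial on $T_1$.

\subsection{Signs of covering relations}
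If $y\lessdot x$ in $\V$, then $\s_x$ covers $\s_y$ in $\I$. Let $c(y,x)\in E_x$ be the vector of Proposition \ref{prp:I} ii), which is defined up to a positive scalar. Given $\mu\in E_x$, we call the coatom $y$ \emph{negative}, \emph{null} or \emph{positive} according to the sign of $(\mu,c(y,x))$. Thus $y$ is null if and only if $\mu\in E_y$. For $\mu=\rho_x:=\rho-\s_x\rho$, all coatoms and all top labels are positive.

The next proposition says that the involutions missing from $\V$ do not affect these signs.

\begin{prp}\label{prp:V}
Let $z<x$ in $\V$ and let $\mu\in E_x$. Then $[z,x]$ has a negative coatom if and only if $[\s_z,\s_x]_\W$ has a negative top label.
\end{prp}

\begin{proof}
Only the ``if'' part needs a proof, and it is clear in length one.

Suppose that the length is two. If both middle involutions come from $\V$, apply Proposition \ref{prp:I} i). Otherwise $[z,x]=\{z,y,x\}$, and we claim that $E_x\cap E_y\subset E_z$.

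Let $X$ be the normalization of the closure of $x$. For a weight $\chi$ as in (V3), let $f_\chi$ be a semi-invariant function of weight $\chi$ on $x$. It is unique up to a scalar and nowhere zero on $x$. Let $D\subset X$ be a boundary prime divisor whose image contains $z$. Then $D$ is finite over the closure of $y$. If $f_\chi$ has order zero along $D$, the norm of $f_\chi|_D$ is a nonzero semi-invariant function on $y$, so $\chi\in E_y$. The kernel of the homomorphism $\chi\mapsto\operatorname{ord}_Df_\chi$ is therefore contained in the hyperplane $E_x\cap E_y$, and so it spans that hyperplane.

It follows that for $\chi\in E_x\cap E_y$ the function $f_\chi$ has order zero along every such $D$. By normality it is invertible over a neighbourhood of $z$. Restrict it to an irreducible component of the preimage of $z$ and take the norm again. We get $\chi\in E_z$, which proves the claim.

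By the claim, Proposition \ref{prp:I} ii) and Lemma \ref{lem:W} i), the hyperplane $E_x\cap E_y$ is orthogonal to all the labels of $[\s_z,\s_x]_\W$. So for each top label $\beta$ the vector $\beta-\s_x\beta$ is proportional to $c(y,x)$. The factor is positive, as one sees by pairing with $\rho$. This settles length two.

In greater length we argue by induction. Suppose that there is a negative top label but no negative coatom. Subtracting from $\mu$ a nonnegative multiple of $\rho_x$, we may assume moreover that some coatom $y$ is null. By Lemma \ref{lem:W} ii), the interval $[\s_z,\s_y]_\W$ has a negative top label. By induction $[z,y]$ has a negative coatom $r$. By Lemma \ref{lem:W} ii) again, $[\s_r,\s_x]_\W$ has a negative top label. The case of length two now gives a negative coatom of $[r,x]$, a contradiction.
\end{proof}

\section{A criterion for shellability}\label{sec:crit}

\begin{dfn}
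An interval $[z,x]$ of $\V$, with $z<x$, is \emph{tied} if the vectors $c(y,x)$ of its coatoms all lie on one ray.
\end{dfn}

\begin{thm}\label{thm:crit}
Suppose that every tied interval contained in $[z,x]$ is shellable. Then, for every $\mu\in E_x$, the interval $[z,x]$ has a shelling which starts with the negative coatoms.
\end{thm}

Replacing $\mu$ by $\mu-\varepsilon\rho_x$ with $\varepsilon>0$ small, one also gets a shelling which starts with the non-positive coatoms.

\begin{proof}
We proceed by induction on the length. If $[z,x]$ is tied, then all or none of its coatoms are negative and there is nothing to prove. Suppose that it is not tied.

For a coatom $y$, let $t(y)$ be the real number such that $y$ is null for $\mu-t(y)\rho_x$. The negative coatoms are those with $t(y)<0$. We can perturb $\mu$, without changing the set of negative coatoms, so that the numbers $t(y)$ are not all equal. We will list the maximal chains by increasing value of $t$ on their coatom.

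Fix one such value $t$ and replace $\mu$ by $\mu-t\rho_x$. We must then show that a shelling of the chains through the negative coatoms can be continued by the chains through the null coatoms.

\emph{Step 1.} Let $Z$ be the set of $w\in[z,x]$ such that all the labels of $[\s_w,\s_x]_\W$ are null. It is an upper set, and $z\notin Z$ because not all coatoms are null. If $w\in Z$, then $\mu\in E_w$, and a coatom of $[z,w]$ lies in $Z$ exactly when it is null. Lemma \ref{lem:W} ii) and Proposition \ref{prp:V} give:
\begin{enumerate}
\item[(a)] If $w\in Z$ and $z\leq r\leq w$, then $[r,w]$ has a negative coatom if and only if $[r,x]$ has one.
\end{enumerate}
We also need:
\begin{enumerate}
\item[(b)] If $w\in Z$, $z\leq r\leq w$ and all the coatoms of $[r,w]$ are positive, then $w$ is the least element of $Z\cap[r,x]$.
\end{enumerate}
To prove (b), apply Proposition \ref{prp:V} to $\mu-\varepsilon\rho_w$. It shows that all the top labels of $[\s_r,\s_w]_\W$ are positive. Hence the increasing chains of $[\s_w,\s_x]_\W$ and $[\s_r,\s_w]_\W$ together form the increasing chain of $[\s_r,\s_x]_\W$, and $\s_w$ is the point where its null labels end. By (V1), there is only one $w$ satisfying the hypothesis of (b). By (a), every minimal element of $Z\cap[r,x]$ satisfies it. This proves (b).

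\emph{Step 2.} For a maximal chain $m$, let $w(m)$ be its lowest element in $Z$. Call $m$ negative or positive according to the sign of its next element, as a coatom of $[z,w(m)]$. Group the chains by their sign and by $w(m)$. List first the negative groups, by decreasing dimension of $w(m)$, and then the positive groups, by increasing dimension of $w(m)$.

The first group consists of the chains through the negative coatoms of $[z,x]$, which are already shelled. The last consists of the chains through the positive coatoms, which are left for later values of $t$. Either of these may be empty.

In any other group we have $z<w<x$, where $w=w(m)$. Write $m=m'\cup m''$ with $m'\subset[w,x]$ and $m''\subset[z,w]$. By induction choose a shelling of $[w,x]$. Choose also a shelling of $[z,w]$, starting with the negative coatoms if the group is negative and with the non-positive coatoms if the group is positive. Order the group lexicographically by $(m',m'')$. We claim that
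$$
\res(m)=\begin{cases}
\res(m')\cup\{w\}\cup\res(m'')&\text{if $m$ is negative,}\\
\res(m')\cup\res(m'')&\text{if $m$ is positive.}
\end{cases}
$$
Let $\varphi$ be a subchain of $m$. We may assume that it contains $z$ and $x$.

\emph{Step 3.} Suppose that $m$ is negative, and let $r\lessdot w\lessdot w'$ be the neighbours of $w$ in $m$. By (a), the interval $[r,w']$ has a negative coatom. Substituting it for $w$ gives a negative chain $n$ with $w(n)=w'$, which precedes $m$. So $\varphi$ lies in an earlier chain whenever $w\notin\varphi$.

If $w\in\varphi$, then every maximal chain $n\supset\varphi$ has $w(n)\leq w$. It can therefore precede $m$ only if it is in the same group. Such an earlier chain exists if and only if $\varphi$ fails to contain $\res(m')$ or $\res(m'')$.

\emph{Step 4.} Suppose that $m$ is positive. If $\varphi$ fails to contain $\res(m')$ or $\res(m'')$, we can replace $m'$ or $m''$ by an earlier chain without losing any element of $\varphi$. The resulting chain $n$ is earlier in the same group, or is negative, or has $w(n)<w$. In all cases it precedes $m$.

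Suppose now that $\varphi$ contains both, and let $r$ be its largest element strictly below $w$. Since $\varphi\supset\res(m'')$, all the coatoms of $[r,w]$ are positive. By (b), $w$ is the least element of $Z\cap[r,x]$. So every maximal chain $n\supset\varphi$ has $w(n)\geq w$, and it is positive by (a). Thus $n$ belongs to a later group or to the group of $m$. In the latter case it does not precede $m$, because $\varphi\supset\res(m')\cup\res(m'')$.
\end{proof}

\section{Tied intervals in the simply laced case}\label{sec:tied}

From now on $G$ is simply laced.

\begin{lem}\label{lem:roots}
Let $x\in\V$.
\begin{enumerate}[\indent i)]
\item A root $\beta$ has nonzero product with at most three elements of $R_x$, and with at most two in cases (N) and (S). If there is more than one such element, these products are $\pm1$.
\item The only roots in $E_x$ are those of $\pm R_x$.
\item In cases (A) and (N), if $z\leq x$ then $|R_z|\leq|R_x|$.
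\end{enumerate}
\end{lem}

\begin{proof}
i). Bessel's inequality gives $\sum_{\gamma\in R_x}(\beta,\gamma)^2\leq4$, which implies the last claim. Reflecting $\beta$ in elements of $R_x$, we can change the signs of the products at will. Make them nonnegative. Their sum is then $(\lambda,\s_x\beta-\beta)\leq2$ in case (S). In case (N) it is an eigenvalue of $\ad\sum_{\alpha\in S}\alpha^\vee$, and so it is at most the height of $e_S$.

In case (A), suppose that four products are nonzero. Then there are $\alpha_1,\dots,\alpha_4\in S$ such that $\eta=\frac12(\alpha_3+\alpha_4-\alpha_1-\alpha_2)$ is a root. After renumbering we may assume that $\eta>0$. Then $\alpha_1+\eta$ is a root of $\mathfrak a$ whose product with $\alpha_2$ is $-1$. This is impossible because $\mathfrak a$ is abelian.

ii). If $\beta\in E_x$ then $\sum_\gamma(\beta,\gamma)^2=4$. By i) only one product is nonzero.

iii). Let $\Lambda_0$ be the fundamental weight of the affine node. Then $\s_x\Lambda_0=\Lambda_0-\sum_{\gamma\in R_x}\gamma$. The difference $\s_z\Lambda_0-\s_x\Lambda_0$ is a nonnegative combination of simple roots, and its level is $|R_x|-|R_z|$.
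\end{proof}

In case (S) we put
$$\kappa_x=\s_x\lambda=\lambda+\sum_{\gamma\in R_x}\gamma .$$

Let $[z,x]$ be a tied interval, with ray spanned by $c$, and put $F=E_x\cap c^\perp$. Apply Proposition \ref{prp:V} to $\pm\mu$ for $\mu\in F$, and then Lemma \ref{lem:W} iii). We obtain:
\begin{equation}\label{eq:F}
F\text{ is orthogonal to all the labels of }[\s_z,\s_x]_\W,\qquad F\subset E_w\text{ for all }w\in[z,x].
\end{equation}

\begin{lem}\label{lem:ray}
Up to a positive scalar, either $c\in R_x$ or $c=\gamma_1\pm\gamma_2$ with distinct $\gamma_1,\gamma_2\in R_x$. The sum $\gamma_1+\gamma_2$ occurs only in case (N). In case (S), if $c=\gamma_1-\gamma_2$ then $\kappa_w=\kappa_x$ for all $w\in[z,x]$.
\end{lem}

\begin{proof}
We can take $c=\beta-\s_x\beta=\sum_{\gamma\in R_x}(\beta,\gamma)\gamma$ for a top label $\beta$. At least one coefficient is positive. Case (N) follows from Lemma \ref{lem:roots} i).

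In the other cases it is enough to show that no two roots $\gamma_1,\gamma_2$ have the same nonzero coefficient. Otherwise $f=\gamma_1-\gamma_2$ lies in $F\subset E_y$, where $y$ is a coatom. Neither $\gamma_i$ lies in $R_y$, because $E_x\cap E_y=F$. In cases (A) and (S), two distinct roots of $R_x\cup R_y$ have product $0$ or $1$. So for $\gamma\in R_y$ we have $|(f,\gamma)|\leq1$, and by Lemma \ref{lem:roots} i) at most six of these products are nonzero. This contradicts $\sum_{\gamma\in R_y}(f,\gamma)^2=2\|f\|^2=8$.

Finally let $c=\gamma_1-\gamma_2$ in case (S), and let $\beta$ be any top label of $[\s_z,\s_x]_\W$. By \eqref{eq:F} we have $(\beta,\gamma_1)=1$ and $(\beta,\gamma_2)=-1$. The roots $\beta-\gamma_1$ and $\beta+\gamma_2$ have products $(\lambda,\beta)\pm1$ with the minuscule weight $\lambda$, so $(\lambda,\beta)=0$. By Lemma \ref{lem:W} iii), all labels are orthogonal to $\lambda$. Hence $\s_w=u\s_x$ with $u\lambda=\lambda$, and $\s_w\lambda=\s_xu^{-1}\lambda=\s_x\lambda$.
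\end{proof}

\begin{prp}\label{prp:two}
A tied interval with $c=\gamma_1\pm\gamma_2$ is shellable.
\end{prp}

\begin{proof}
The space $F$ is spanned by $R_0=R_x\smallsetminus\{\gamma_1,\gamma_2\}$ and by $f=\gamma_1\mp\gamma_2$. Let $w\in[z,x]$. By \eqref{eq:F} and Lemma \ref{lem:roots} ii) we have $R_w\supset R_0$. Moreover $|R_w|\leq|R_x|$, by Lemma \ref{lem:roots} iii) or, in case (S), because $\kappa_w=\kappa_x$. Since $\sum_{\gamma\in R_w\smallsetminus R_0}(f,\gamma)^2=8$, this sum has two terms and both products are $\pm2$. Thus $f=a+b$, where $a,b$ are, up to sign, the two roots of $R_w\smallsetminus R_0$.

Let $w'\neq w$ be another element of $[z,x]$, with $f=a'+b'$. Then $(a',a)+(a',b)=2$.

Suppose that both terms equal $1$. Then $\xi=a-a'$ is a root orthogonal to $F$, and $\s_{w'}=s_\xi\s_ws_\xi$. Furthermore
$$(\xi,\s_w\xi)=2-(\xi,a)^2-(\xi,b)^2=0,$$
so $s_\xi\s_w\xi=\s_w\xi$. Hence the sequence $\s_w,\ s_\xi\s_w,\ s_\xi\s_ws_\xi$ is monotone in the Bruhat order, and $w,w'$ are comparable.

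Otherwise we may assume that $(a',a)=2$. Since $w'\neq w$, the group $\W$ is affine and $a'=a+n\delta$, $b'=b-n\delta$ with $n\neq0$. All four roots have level $\pm1$, so $a',b'$ are obtained from $a,b$ by changing the signs of the levels. This determines $w'$.

So every element of the graded poset $[z,x]$ is incomparable with at most one other. It follows that elements of different ranks are comparable. The order complex is then a join of finite sets of points, which is shellable.
\end{proof}

\begin{prp}\label{prp:one}
A tied interval with $c\in R_x$ is isomorphic to an interval $[z',x']$ with $|R_{x'}|=1$, attached to a simply laced almost simple group $G'$. This interval lies in a sect in case (S), and in the variety $\N_2$ of $G'$ in cases (A) and (N).
\end{prp}

\begin{proof}
Here $F$ is spanned by $R_0=R_x\smallsetminus\{c\}$. Let $\tau=\prod_{\gamma\in R_0}s_\gamma$, and let $\Phi'$ be the irreducible component of $\Phi\cap R_0^\perp$ containing the finite part of $c$. Let $G'\subset G$ be the corresponding subgroup, and let $\W'\subset\W$ be its finite or affine Weyl group, with the inherited positive roots. Let $\V'$ be the poset of orbits in the sect of $G'$ defined by the restriction of $\lambda$ in case (S), and in the variety $\N_2$ of $G'$ otherwise.

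By \eqref{eq:F}, the top labels of $[\s_z,\s_x]_\W$ are orthogonal to $R_0$. They are not orthogonal to $c$, so they are roots of $\W'$. By Lemma \ref{lem:W} iii), the same holds for all the labels.

The element $\tau$ fixes the roots of $\W'$. Therefore, for $u\in\W'$ and a positive root $\beta$ of $\W'$, we have $s_\beta u<u$ in $\W'$ if and only if $s_\beta u\tau<u\tau$ in $\W$. It follows that $u\mapsto u\tau$ is an isomorphism
\begin{equation}\label{eq:iso}
[\s_z\tau,\s_x\tau]_{\W'}\longrightarrow[\s_z,\s_x]_\W .
\end{equation}

Let $w\in[z,x]$. By \eqref{eq:F} and Lemma \ref{lem:roots} ii) we have $R_w=R_0\sqcup R'$. Since $\s_w\tau\in\W'$, the set $R'$ consists of roots of $\W'$. In cases (A) and (N) it has at most one element, by Lemma \ref{lem:roots} iii). In all cases, therefore, $R'=R_{w'}$ for some $w'\in\V'$.

Conversely, if $w'\leq x'$ in $\V'$, then $R_0\cup R_{w'}$ defines an element of $\V$. This is clear in case (S). In the other cases let $S_0\subset\Phi$ correspond to $R_0$. The group $G'$ fixes $e_{S_0}$, so translation by $e_{S_0}$ maps the closure of $x'$ into the closure of $x$. The claim now follows from \eqref{eq:iso} and from (V1) for $\V$ and $\V'$.
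\end{proof}

\section{The Bruhat order on abelian ideals and on $\N_2$}\label{sec:AN}

\begin{thm}\label{thm:AN}
In cases (A) and (N), every interval of $\V$ is shellable.
\end{thm}

\begin{proof}
By Theorem \ref{thm:crit}, Lemma \ref{lem:ray} and Propositions \ref{prp:two} and \ref{prp:one}, it is enough to consider an interval of $\N_2$ whose top is the orbit of a root vector. Such an interval lies in the closure of the minimal nilpotent orbit, which is the affine cone over a flag variety. The nonzero $B$-orbits in this cone are the preimages of the Schubert cells. So the interval is a Bruhat interval of that flag variety, possibly with a new least element adjoined. It is shellable by \cite{BW}.
\end{proof}

\section{The Bruhat order on sects}\label{sec:S}

We are now in case (S). Let $P^-$ be the parabolic subgroup opposite to $P$ and containing $L$. Then $G/L$ is open in $G/P\times G/P^-$, so the sect $Y$ is open in $BvP/P\times G/P^-$.

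For $\kappa=u\omega\in W\omega$ put $C_\kappa=BuP^-/P^-$. The closure of $C_\kappa$ is the union of the cells $C_{\kappa'}$ with $\kappa'\leq\kappa$ in the dominance order. The codimension of $C_{\kappa'}$ in it is the height of $\kappa-\kappa'$. Moreover the orbit $w$ projects onto $C_{\kappa_w}$. For these facts see \cite[Lemma 2.2, Proposition 2.3 and Lemma 4.9]{GM}.

If $\kappa\geq\lambda$, then $Y\cap(BvP/P\times\overline{C_\kappa})$ is nonempty and irreducible. Let $x_\kappa$ be its dense orbit. Then
\begin{equation}\label{eq:kappa}
w\leq x_\kappa\quad\Longleftrightarrow\quad\kappa_w\leq\kappa .
\end{equation}
By a \emph{corner} of $[z,x_\kappa]$ we mean a coatom $x_{\kappa-\alpha}$, where $\alpha$ is a simple root such that $(\kappa,\alpha)=1$ and $\kappa_z\leq\kappa-\alpha$.

\begin{lem}\label{lem:corner}
For a coatom $y$ of $[z,x_\kappa]$, the following are equivalent:
\begin{enumerate}[\indent i)]
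\item $y$ is a corner;
\item $\kappa_y\neq\kappa$;
\item $y$ is negative for $\mu=\lambda-\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly i) implies ii). If $\kappa_y\neq\kappa$, then $(\kappa,\kappa-\kappa_y)>0$ because the two weights have the same length. So some simple root $\alpha$ occurring in $\kappa-\kappa_y$ satisfies $(\kappa,\alpha)=1$. By \eqref{eq:kappa} we get $y\leq x_{\kappa-\alpha}$, and equality holds because $y$ is a coatom.

If $\kappa_y=\kappa$, then $\mu\in E_y$ and $y$ is null. If $\kappa_y\neq\kappa$, apply Lemma \ref{lem:ray} to the tied interval $[y,x_\kappa]$. It shows that $c(y,x_\kappa)$ is a positive multiple of a root of $R_{x_\kappa}$. Since $-\mu$ is the sum of these roots, $y$ is negative.
\end{proof}

\begin{lem}\label{lem:corners}
Suppose that all the proper subintervals of $[z,x_\kappa]$ are shellable, and let $y_1,\dots,y_k$ be its corners, in any order. Then the chains through the corners have a shelling which lists first those through $y_1$, then those through $y_2$, and so on.
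\end{lem}

\begin{proof}
We use induction on the length, the case of length one being trivial. Write $y_i=x_{\kappa-\alpha_i}$. As $\kappa$ is minuscule, the roots $\alpha_i$ are pairwise orthogonal, and $\kappa-\alpha_i-\alpha_j\in W\omega$ for $i\neq j$. By \eqref{eq:kappa}, an element lies below both $y_i$ and $y_j$ if and only if it lies below $y_{ij}=x_{\kappa-\alpha_i-\alpha_j}$. Notice that $y_{ij}$ is a corner of $[z,y_i]$.

By induction, the chains through the corners of $[z,y_i]$ have a shelling which starts with $A_i=\{y_{ij}:j<i\}$. By Lemma \ref{lem:corner} and Theorem \ref{thm:crit}, it extends to a shelling of $[z,y_i]$. Use this to order the chains $m=m''\cup\{x_\kappa\}$ through $y_i$.

If $m''$ passes through $A_i$, then $m\smallsetminus\{y_i\}$ lies in a chain through an earlier corner, and $\res(m)=\res(m'')\cup\{y_i\}$. Otherwise a subchain of $m''$ containing $\res(m'')$ lies in no chain through $A_i$. It therefore lies in no chain through an earlier corner, and $\res(m)=\res(m'')$.
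\end{proof}

\begin{thm}\label{thm:S}
In case (S), every interval of $\V$ is shellable.
\end{thm}

\begin{proof}
Let $[z,x]$ be a counterexample of least length, among all sects of all simply laced groups. It is tied by Theorem \ref{thm:crit}. By Lemma \ref{lem:ray} and Propositions \ref{prp:two} and \ref{prp:one}, we may assume that $R_x=\{\gamma\}$.

Comparing square lengths shows that $\{\gamma\}$ is the only orthogonal set of roots with sum $\gamma$. So $x$ is the only orbit with $\kappa_x=\lambda+\gamma$. Hence $x=x_{\lambda+\gamma}$, and by Lemma \ref{lem:corner} every coatom of $[z,x]$ is a corner. Lemma \ref{lem:corners} then gives a shelling of $[z,x]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
By (V1) and (V2), the order complex of $(z,x)$ is a subcomplex of full dimension in the order complex of the interval $(\s_z,\s_x)$ of $\I$. In the latter complex every face of codimension one lies in exactly two facets. A shellable complex in which every such face lies in at most two facets is a sphere or a ball \cite{DK}. A subcomplex of full dimension in a homology sphere is itself a sphere only if it is the whole complex. The value of the M\"obius function is the reduced Euler characteristic.
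\end{proof}

\subsection{An example: the cases of $\mathrm{SL}_2$ and $\mathrm{SL}_4$}
For $G=\mathrm{SL}_2$ the variety $\N_2$ has three orbits $0<Be_\alpha<Be_{-\alpha}$, with involutions $1<s_0<s_1s_0s_1$. The involution $s_1$ is missing, and the open interval is a point.

For $G=\mathrm{SL}_4$ take $x=Be_S$ with $S=\{\epsilon_4-\epsilon_1,\ \epsilon_2-\epsilon_3\}$, and write $R_x=\{\gamma_1,\gamma_2\}$. The simple roots $\alpha_1$ and $\alpha_3$ have product $1$ with both $\gamma_i$. So $x$ covers $Be_{s_1S}$ and $Be_{s_3S}$, and both coverings have $c=\gamma_1+\gamma_2$. The interval between $Be_{s_1s_3S}$ and $x$ is thus tied but is not a chain. This shows that the incomparable pairs allowed in the proof of Proposition \ref{prp:two} do occur.

\end{document}
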